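\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmod}{\mathcal R\text{-}\mathrm{mod}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A sharp bound for the Milnor number]{A sharp bound for the Milnor number in positive characteristic, uniform in the modality}
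\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Milnor number of an isolated singularity $f\in K[[x_1,\ldots,x_n]]$ of right modality $r$, for all $r$ at once, when $K$ is algebraically closed of characteristic $p\ge Cn^2$. Here $C$ is an absolute constant. The maximum is $(r+1)p-1$ for $n=2$, and it is $(r+2)p-4$ for $n\ge3$ and $r\ge1$. In the latter case we list all singularities attaining it. In every positive characteristic we prove that $\mu(f)\le(r+2)\max\{p,Cn^2\}$.
\end{abstract}
\maketitle

\section{Introduction}
We compare the Milnor number $\mu$ and the right modality $r$ of an isolated singularity $f\in K[[x_1,\ldots,x_n]]$ over an algebraically closed field $K$ of characteristic $p>0$. Over $\mathbb C$ the modality does not bound $\mu$, as Arnol'd's series $A_k$ and $D_k$ show. Greuel and Nguyen \cite{GN16} classified the singularities with $r=0$ in characteristic $p$. Their list is finite, and its members have $\mu<p$ if $p>7$. They conjectured that $\mu$ is bounded whenever $n$, $p$ and $r$ are fixed.

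Nguyen showed that $r=[\mu/p]$ for $n=1$ \cite{Ng14}, and he obtained $\mu\le4p$ for $r\le2$ from a classification \cite{Ng19}. The conjecture was recently proved by Svoray \cite{Sv26}, with the bounds $\mu\le p^n(r+1)$ and $\mu\le p^{2+\sqrt[3]{6r}}(r+1)$.

We find the best possible bound under a condition on $p$ which does not involve the modality. There is an absolute constant $C$ such that
$$\mu\le(r+2)p-4\qquad\text{if }p\ge Cn^2 .$$
For $n\ge3$ equality occurs for every $r\ge1$, and only in the series $T_{q_1,q_2,q_3}$. For plane curves the sharp bound is $(r+1)p-1$. So for curves and surfaces the maximum is known for all $r$, outside one finite set of primes. For arbitrary $p$ we get $\mu\le(r+2)\max\{p,Cn^2\}$. Since $n$ may be replaced by the corank, this gives $\mu=O\big((r+1)(p+\log^2(r+2))\big)$ in any number of variables. The precise statements are Theorems \ref{thmA}--\ref{thmC}. The constant $C$ given by the proof is large, and the exact maximum for $p<Cn^2$ remains open.

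In Section 2 we bound the modality from below, first by the moduli of the critical points of a perturbation, and then in terms of the Rees valuations of the jacobian ideal. In Section 3 we divide a general polar curve into a \emph{core}, along which the Hessian is very degenerate, and \emph{tails}. The core contributes $O(n^2(r+1))$ to $\mu$, independently of $p$. A long tail can be shortened by exactly $p$, and the modality then drops. It remains to count the tails.

The general polar curve is used as in Teissier's work \cite{Te77}. Tails are modelled on the series attached to singularities of transversal type $A_1$, see \cite{Si87}, and the ideal $\kk$ in Section \ref{sec:rees} is Pellikaan's primitive ideal \cite{Pe88}.

\section{Modality}
Let $\OO=K[[x_1,\ldots,x_n]]$, with maximal ideal $\m$. We write $\ell(\mathfrak a)=\dim\OO/\mathfrak a$ for the colength and $e(\mathfrak a)\ge\ell(\mathfrak a)$ for the multiplicity of an ideal. Throughout, $f\in\m^2$ has jacobian ideal $J=j(f)$, Milnor number $\mu=\ell(J)<\infty$ and right modality $r=\rmod(f)$. By finite determinacy we may take $f$ to be a polynomial. Recall from \cite[Section 2]{GN16} that $r$ is the modality of the jet of $f$ in $P_N:=\m/\m^{N+1}$ under the jet group $\mathcal R_N$, for any $N\ge2\mu$, and that $\mu$ and $r$ are upper semicontinuous.

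\subsection{Splitting a singularity}
The separability of the orbit map, and the equality of the modality with the number of moduli of the $\mu$-constant stratum, are proved in \cite{Sv26}. The second fact is due to Gabrielov \cite{Ga74} over $\mathbb C$. We need a version for several critical points, so we give the proofs. As in \cite{Sv26}, we use that the critical scheme is finite and flat over the base.

\begin{lemma}\label{lem:orbit}
For $N\ge2\mu$ the orbit of $f$ in $P_N$ has codimension $\mu+n-1$.
\end{lemma}

\begin{proof}
The tangent map $\eta\mapsto\eta\cdot\nabla f$, $\eta\in\m^{\oplus n}$, has image $\m J$, of codimension $\mu+n-1$. It suffices to show that each $\eta$ in its kernel is tangent to an arc in the stabilizer. We have $\eta\cdot\nabla f\in\m^{N+1}\subset J^2$, and the partials form a regular sequence. Hence $\eta=B_0\nabla f$ for a matrix $B_0$. Write $f(x+h)=f+h\cdot\nabla f+h^TQ(x,h)h$, and solve
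$$B=sB_0-B^TQ(x,B\nabla f)B$$
over $\OO[[s]]$ by iteration. Then $f(x+B\nabla f)=f+s\,\eta\cdot\nabla f$, so $x+B\nabla f$ is such an arc.
\end{proof}

\begin{definition}
A \emph{class} is an irreducible closed $\mathcal R_N$-invariant subset $S\subset P_N$ whose general member has Milnor number $\mu(S)$ with $1\le\mu(S)\le N/2$. We put
$$\eps(S):=\mu(S)+n-1-\codim S.$$
\end{definition}

Pulling $S$ back to a higher jet space does not change $\eps(S)$. By Lemma \ref{lem:orbit}, $\eps(S)$ is the codimension in $S$ of a general orbit. Hence $r$ is the maximum of $\eps(S)$ over the classes containing $f$.

Fix a complete algebraically closed field $L\supset K$ with a nontrivial non-archimedean absolute value, valuation ring $L^\circ\supset K$ and residue field $K$. Vectors and polynomials carry the maximum norm. A \emph{perturbation} of $f$ is a series $F\in L^\circ[[x]]$ with reduction $f$. It has \emph{type} $S$ at a point $a\in L^n$, $|a|<1$, if the jet of $F(x+a)-F(a)$ lies in $S(L)$.

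\begin{proposition}\label{pro:add}
Suppose that a perturbation $F$ of $f$ has types $S_1,\ldots,S_k$ at distinct points $a_1,\ldots,a_k$. Then $f$ lies in a class $Z$ with $\mu(Z)=\mu$ and $\eps(Z)\ge\sum\eps(S_i)$. In particular $r\ge\sum\eps(S_i)$, and $r=\eps(Z)$ for some component $Z\ni f$ of $\{g\mid\mu(g)\ge\mu\}$.
\end{proposition}

\begin{proof}
We may assume that all $S_i$ lie in $P_N$, with $N>\deg f$. Weierstrass division by the polynomials $\prod_i(x_j-a_{ij})^{N+1}$, $j=1,\ldots,n$, makes $F$ a polynomial without changing its reduction or its types. Let $P=P_{N'}$, with $N'$ large, viewed as a space of polynomials. Let $Y\subset P\times(\A^n)^k$ be the closure of the set of $(g,b_1,\ldots,b_k)$ such that the $b_i$ are distinct and the jet of $g$ at $b_i$ lies in $S_i$. It is irreducible of dimension $\dim P+nk-\sum\codim S_i$, and it contains $(f,0)$ by reduction.

Let $B$ be the quotient of $\hat\OO_{Y,(f,0)}$ by a minimal prime, and let $G\in B[x]$ be the universal polynomial. The ring $B$ is finite over $\hat\OO_{P,f}$, and $A=B[[x]]/j(G)$ is a local ring, free of rank $\mu$ over $B$. After normalizing $B$ in a finite field extension, $\operatorname{Spec}A$ is, as a set, a union of $\nu$ sections. Here $\nu\le\mu-\sum(\mu(S_i)-1)$.

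If $\nu>1$, two sections agree modulo a prime $\mathfrak p\subset B$ of height one. For otherwise the idempotent of the first section would lie in $\bigcap_{\mathfrak p}A_{\mathfrak p}=A$. Replace $B$ by the normalization of $B/\mathfrak p$ and repeat. We arrive at a single section $b$, with $\dim B\ge\dim Y-\nu+1$. Now $G(x+b)-G(b)$ has Milnor number $\mu$. So $\{g\in P\mid\mu(g)\ge\mu\}$ has a component $Z\ni f$ with $\dim Z+n\ge\dim Y-\nu+1$, and this gives $\eps(Z)\ge\sum\eps(S_i)$. For the last assertion take $k=1$ and $F=f$.
\end{proof}

Let $\Lambda\subset\m$ be a linear subspace with $\mu(f+g)\ge\mu_0\ge1$ for all $g\in\Lambda$. The closure $S$ of $\mathcal R_N\cdot(f+\Lambda)$ is a class, and the tangent map at $f$ shows that $\codim S\le\dim\m/(\Lambda+\m J)$. Therefore
\begin{equation}\label{eq:lin}
r\ \ge\ \eps(S)\ \ge\ \mu_0+n-1-\dim\m/(\Lambda+\m J)\ \ge\ \mu_0-\dim\OO/(\Lambda+J).
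\end{equation}

\begin{example}\label{ex}
(a) If $f\in\m^3$, take $\Lambda=\m^3$ and $\mu_0=2^n$. Then $r\ge2^n-1-n(n+1)/2$. In particular $n\le\log_2(r+1)+2\le r+2$.

(b) Take $\Lambda=\{g^p\mid g\in\m\}$ and $\mu_0=\mu$. Then the ideal $\{g\mid g^p\in J\}$ has colength at most $r+1$. These are the Frobenius directions of \cite{Sv26}.

(c) Let $f=\sum x_i^{q_i}$ with $p\nmid q_i$. Give $x_i$ the weight $1/q_i$, let $\Lambda$ be the ideal of weight $\ge1$, and take $\mu_0=\mu$. Then $\eps(S)$ is at least the number of monomials of weight $\ge1$ outside $J$. For $p\ge5$ the exponents $(3,3,3)$, $(4,4)$ and $(3,6)$, completed by $2$'s, give three classes with $\eps\ge1$. We call them \emph{parabolic}. Membership in them depends only on the $5$-jet. The exponents $(3,4,4)$ show that a germ in three variables with $3$-jet $x_1^3$ has modality at least $4$.

(d) Let $p>2$, $f=x_1^2+\cdots+x_{n-1}^2+x_n^{p+1}$ and $\Lambda=\{g\in\m\mid j(g)\subset J\}$. Since $x_n^p\in\Lambda\setminus\m J$, we get a class $A_p$ with $\eps\ge1$. It contains every germ with Milnor algebra $K[t]/(t^p)$, and the same holds over $L$.
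\end{example}

\subsection{Ideals of small colength}\label{sec:rees}
Let $n\ge2$. Each Rees valuation $v$ of $J$ has a degree $d_v$ and a value $e_v=v(J)$, and $\mu=\sum d_ve_v$, see Section \ref{app:rees}. We call $d_ve_v$ the \emph{mass} of $v$. From now on $C_1,C_2,\ldots$ and all implied constants are absolute.

\begin{lemma}\label{lem:gen}
Let $F_0\in\m^2$ have finite Milnor number and modality at most $r$. Let $\Lambda\subset\m^2$ be an $\m$-primary ideal, and let $F\in F_0+\Lambda$ have a general jet of high order. Then $\rmod(F)\le r$, and the following hold.
\begin{itemize}
\item[(i)] $w(\Lambda)\ge w(j(F))$ for every discrete valuation $w$ centered at $\m$.
\item[(ii)] If $\Lambda=\kk^b\cc$ for ideals $\kk,\cc$, then $\sum d_v\max\{e_v-bv(\kk),0\}\le r+\ell(\cc)$, where $v$, $d_v$, $e_v$ refer to $j(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
By semicontinuity $\rmod(F)\le r$, and $\mu(F+g)\ge\mu(F)$ for all $g\in\Lambda$.

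(i) The module $M\subset\OO^n$ generated by $\nabla F_0$ and $\nabla\Lambda$ contains $\Lambda\OO^n$, as one sees from $\nabla(x_ig)-x_i\nabla g$. On a suitable blow-up, $M$ generates a locally free sheaf of rank $n$. The closed fibre has dimension less than $n$, so the general section $\nabla F$ vanishes nowhere on it. Thus $\nabla F$ is part of a basis of $MV\supset\Lambda V^n$, where $V$ is the ring of $w$. This gives (i).

(ii) Choose $\varphi\in\kk$ with $v(\varphi)=v(\kk)$ for all these $v$. By Lemma \ref{lem:rees}(i),
$$\ell(j(F)+\varphi^b\cc)\le\sum d_v\min\{e_v,bv(\kk)\}+\ell(\cc).$$
Now apply \eqref{eq:lin} to $F$, with $\mu_0=\mu(F)$.
\end{proof}

\begin{proposition}\label{pro:mass}
Let $I$ be an ideal with $J\subset I\subset\m$, and let $\theta>0$. The Rees valuations of $J$ with $v(I)\ge\theta e_v$ have total mass at most $C_1(n+1/\theta)(r+n\,\ell(I))$.
\end{proposition}

\begin{proof}
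Put $\kk=\{g\in I\mid j(g)\subset I\}$ and $Y=r+(n+1)\ell(I)$. Then $\kk$ is an ideal with $I^2\subset\kk\subset I\cap\m^2$ and $r+\ell(\kk)\le Y$. The derivatives of elements of $\kk^{b+1}$ lie in $I\kk^b$, and those of elements of $I\kk^b$ lie in $\kk^b$. By \eqref{eq:lin} with $\Lambda=\kk$ we have $e(I)\le Y$. Using a reduction of $I$ with $n$ generators we get
$$\ell(I\kk)\le e(I)+n\ell(\kk)\le(n+1)Y.$$

Let $F\in\m^2$ be an isolated singularity and $U$ an interval. Let $M_F(U)$ be the mass of the Rees valuations of $j(F)$ whose \emph{ratio} $e_v/v(\kk)$ lies in $U$. Let $M(U)$ be the supremum of $M_F(U)$ over all $F$ of modality at most $r$. It suffices to prove that $M((0,1/\theta])=O((n+1/\theta)Y)$. In each step $F_0$ is an arbitrary germ of modality at most $r$.

\emph{Step 1.} Let $b\ge0$ be an integer and let $F$ be general in $F_0+\kk^{b+1}$. We have $v(I\kk^b)\ge(b+\frac12)v(\kk)$. So by Lemma \ref{lem:rees}(ii) the Rees valuations of $j(F_0)$ of ratio less than $b+\frac12$ are Rees valuations of $j(F)$, with the same $d_v$ and $e_v$. Lemma \ref{lem:gen}(ii) with $\cc=\kk$ gives
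$$M((0,\tfrac12))\le Y,\qquad M([b+\tfrac1n,b+\tfrac12))\le n(b+1)Y.$$

\emph{Step 2.} Let $b\ge1$ and let $F$ be general in $F_0+I\kk^b$. Then $j(F)\subset j(F_0)+\kk^b$. Since $(1+\frac1n)^n<3$, Lemma \ref{lem:rees}(iii) gives $M_{F_0}((0,b+\frac1n])\le3\mu(F)$. Lemma \ref{lem:gen}(ii), with exponent $b-1$ and $\cc=I\kk$, gives $M_F([b-\frac12,\infty))\le2b(n+2)Y$. Together with Step 1 this yields
$$M((0,b+\tfrac12))\le3M((0,b-\tfrac12))+O(bnY).$$
Hence $M((0,51])=O(nY)$.

\emph{Step 3.} Let $i\ge10$ be an integer, and put $b=5i$, $\beta=b+\frac14$, $B=6i$. Then $\beta\le B\le6\beta/5$. Let $F$ be general in $F_0+\kk^B$, and let $\varphi\in\kk$ be general. Consider a discrete valuation $w$ centered at $\m$, scaled so that $\min\{w(j(F)),\beta w(\varphi)\}=1$. By Lemma \ref{lem:gen}(i) we have $w(\kk)\ge1/B$, hence $w(I)\ge1/(2B)$. For $g\in\varphi^b\kk$ we have $j(g)\subset\varphi^{b-1}I\kk$, and so
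$$w(j(g))\ge\frac{b-1}\beta+\frac3{2B}\ge1.$$
Thus $j(F+g)^4$ lies in the integral closure of $(F_{x_1}^4,\ldots,F_{x_n}^4,\varphi^{4\beta})$. By Lemma \ref{lem:rees}(i),
$$\mu(F+g)\ge\sum d_v\min\{e_v,\beta v(\kk)\},\qquad
\ell(j(F)+\varphi^b\kk)\le\sum d_v\min\{e_v,bv(\kk)\}+\ell(\kk),$$
where $v$ runs over the Rees valuations of $j(F)$. By \eqref{eq:lin}, the sum of $d_vv(\kk)$ over those of ratio at least $\beta$ is at most $4Y$. As in Step 1, they include the valuations of $j(F_0)$ with ratio in $[\beta,B-\frac12)$. Therefore
$$M([5i+\tfrac14,6i-\tfrac12))\le24\,iY.$$
The intervals for $i_0=10$, $i_{s+1}=[11i_s/10]$ cover $[51,\infty)$. Summing over those which meet $(0,1/\theta]$ gives $O(Y/\theta)$.
\end{proof}

\section{Singularities of maximal Milnor number}
In the three theorems below, $C$ is an absolute constant and $f\in\m^2$ is a singularity in any number of variables, with Milnor number $\mu<\infty$, right modality $r$ and corank $n\ge1$. We say that $f$ is of type $T_{q_1,q_2,q_3}$ if, up to right equivalence and adding squares of new variables, it equals
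\begin{equation}\label{eq:T}
x_1x_2x_3+\alpha_1(x_1)+\alpha_2(x_2)+\alpha_3(x_3),\qquad q_i=\mu(\alpha_i)+1,
\end{equation}
where either all $q_i\ge4$, or $q_3=2$ and $q_1,q_2\ge5$. Note that $p\nmid q_i$.

\begin{theorem}\label{thmA}
For every $p>0$ we have $\mu\le(r+2)\max\{p,Cn^2\}$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $p\ge Cn^2$. Then $\mu$ satisfies the bound in the table. The germs in the last column have modality $r$ and attain the bound.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|ll|}
\hline
Corank & Bound & \multicolumn{2}{l|}{Extremal germ}\\ \hline
$1$ & $(r+1)p-2$ & $x^{(r+1)p-1}$ & $r\ge0$\\ \hline
$2$ & $(r+1)p-1$ & $x^2y+y^{p-2}$ & $r=0$\\
 & & $x^2y^2+x^{rp-1}+y^{p-1}$ & $r\ge1$\\ \hline
$\ge3$ & $(r+2)p-4$ & $xyz+x^{rp-1}+y^{p-1}+z^{p-1}$ & $r\ge1$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{thmC}
Let $n\ge3$ and $p\ge Cn^2$. Then $\mu\le(r+1)p+C$ unless $f$ is of type $T_{q_1,q_2,q_3}$. Moreover $\mu=(r+2)p-4$ if and only if $f$ is of type $T_{q_1,q_2,q_3}$ with $q_1\equiv q_2\equiv q_3\equiv-1\pmod p$.
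\end{theorem}

The first row of the table is Nguyen's result \cite{Ng14}, see \cite[Thm.~3.1]{GN16}. For the rest, the splitting lemmas \cite[Sections 3.3, 3.4]{GN16} allow us to replace $f$ by its residual part, which has the same $\mu$ and $r$. So $n\ge2$ will again be the number of variables. In Sections \ref{sec:T}--\ref{sec:count} we assume that $p\ge5$, and in Sections \ref{sec:core}--\ref{sec:count} that $f\in\m^3$.

\subsection{The series $T$}\label{sec:T}

\begin{proposition}\label{pro:T}
The germ \eqref{eq:T} has $\mu=q_1+q_2+q_3-1$ and $r=1+\sum[q_i/p]$.
\end{proposition}

\begin{proof}
Since $\alpha_i'$ is $x_i^{q_i-1}$ times a unit, the usual computation shows that $1$, $x_1x_2x_3$ and the $x_i^j$ with $0<j<q_i$ form a basis of $\OO/J$. Applying \eqref{eq:lin} to the span of $x_1x_2x_3$ and the $p$-th powers, with $\mu_0=\mu$, gives $r\ge1+\sum[q_i/p]$.

Let $\Sigma$ be the span of the $x_i^j$ with $0<j<q_i$ and $p\nmid j$. Its dimension is $\mu-2-\sum[q_i/p]$. Let $F=x_1x_2x_3+\sum A_i(x_i)$ be a perturbation with $0\ne F-f\in\Sigma\otimes L$. We claim that $F$ has no critical point $a$, $|a|<1$, of Milnor number $\mu$.

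Let $\rho>0$ be the maximum of $|c|^{q_i}$ over all $i$ and all roots $c$ of $A_i'$ with $|c|<1$. After renumbering, it is attained for $i=1$. Substitute $x_i=c_iX_i$ with $|c_i|^{q_i}=\rho$. The critical equations become
$$X_2X_3+\eta B_1(X_1)=X_1X_3+\eta B_2(X_2)=X_1X_2+\eta B_3(X_3)=0.$$
Here $|\eta|=\rho^{1-\sum1/q_i}<1$, the $B_i$ have coefficients in $L^\circ$, and $B_1$ reduces to a polynomial of degree $q_1-1$ with a nonzero root. For $|X_1|=1$ the last two equations have a unique solution with $|X_2|,|X_3|\le1$, and it has norm at most $|\eta|$. The first equation, divided by $\eta$, then has the same reduction as $B_1$. So $F$ has a critical point of Milnor number between $1$ and $q_1-1<\mu$. As the Milnor numbers add up to $\mu$, the claim follows.

By the claim, the set of $(g,a)\in P_N\times\A^3$ such that $g$ has Milnor number $\ge\mu$ at $a$ meets $(f+\Sigma)\times\A^3$ in the isolated point $(f,0)$. Hence every component $Z\ni f$ of $\{g\mid\mu(g)\ge\mu\}$ has codimension at least $\dim\Sigma+3$. This means $\eps(Z)\le1+\sum[q_i/p]$, and Proposition \ref{pro:add} finishes the proof.
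\end{proof}

\subsection{The core}\label{sec:core}
For a Rees valuation $v$ of $J$, let $h_v\le\infty$ be its value on the ideal of $(n-1)$-minors of the Hessian matrix of $f$. We call $v$ a \emph{core valuation} if $e_v\le20h_v$, and a \emph{tail valuation} otherwise.

\begin{proposition}\label{pro:core}
The core valuations have total mass at most $C_2n^2(r+1)$.
\end{proposition}

\begin{proof}
For a core valuation $v$ put $E_v=e_v/(20n)$. At least two elementary divisors of the Hessian have value $\ge E_v$ at $v$. Let $c$ be the constant of Lemma \ref{lem:point}.

Starting from $F_0=f$, we construct polynomial perturbations $F_k$ which have parabolic type at distinct points $a_1,\ldots,a_k$. The ideal of these points in $L^\circ[x]$ has a free quotient of rank $k$. So its reduction $I_k\subset K[x]$ has colength $k$, and it has no zeros outside the origin. Suppose that $v(\psi)<cE_v/12$ for some $\psi\in I_k\cap\m$ and some core valuation $v$. We show how to add one more point.

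Lift $\psi$ to $\tilde\psi\in L^\circ[x]$ vanishing at $a_1,\ldots,a_k$. Take an arc $\gamma$ transversal to the divisor of $v$ at a general point. Then $\ord\gamma\le\ord\psi(\gamma)=v(\psi)$. Choose $\tau\in L$ with $|\tau|<1$ so close to $1$ that $\delta=|\tau|^{E_v}$ exceeds the norms of $F_k-f$ and $\tilde\psi-\psi$. Lemma \ref{lem:point} provides a point $a$ and a polynomial $q$. We have
$$|\tilde\psi(a)|=|\psi(\gamma(\tau))|>\delta^{c/12},$$
so $a$ is a new point. Let $h$ be the Taylor polynomial of degree $5$ of $(f+q-F_k)/\tilde\psi^6$ at $a$. Its norm is at most $\delta^c|\tilde\psi(a)|^{-11}<1$. Hence $F_{k+1}=F_k+\tilde\psi^6h$ is a perturbation. It has the $5$-jet of $F_k$ at each $a_i$, and that of $f+q$ at $a$, as required.

By Proposition \ref{pro:add} and Example \ref{ex}(c) the construction stops at some $k\le r$. The ideal $I\subset\OO$ generated by $J$ and $I_k\cap\m$ then satisfies $\ell(I)\le r+1$, and $v(I)\ge ce_v/(240n)$ for all core valuations. Now apply Proposition \ref{pro:mass}.
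\end{proof}

\subsection{Shortening the tails}
Choose general linear coordinates $x_1,\ldots,x_{n-1},z$. Put
$$\xi=(f_{x_1},\ldots,f_{x_{n-1}}),\quad y=f_z,\quad H=(f_{x_ix_j})_{i,j<n},\quad\Delta=\det H,\quad R=\OO/(\xi),$$
and let $\Gamma=\operatorname{Spec}R$ be the polar curve. The series $zf_z+\sum x_if_{x_i}$ does not depend on the linear coordinates. It is nonzero, because the partials form a regular sequence in $\m^2$. So it vanishes on no branch of $\Gamma$, and neither does $z$. Hence $R$ is a finite free complete intersection over $K[[z]]$. By \cite{SS75} there is a linear form $\operatorname{Res}\colon R\to K[[z]]$ which makes $R$ self-dual and satisfies $\Tr(a)=\operatorname{Res}(\Delta a)$.

Let $T$ be a set of branches on which $\Delta\ne0$. Let $t_i$ be their uniformizers, and put $h_i=\ord_i\Delta$ and $d_i=\ord_i(dz/dt_i)$. The \'etale algebra $Q_T=\prod_TK((t_i))$ is a direct factor of $R[1/z]$, and we view it as an ideal there. Let $R_T$ be the image of $R$ in $\tilde R_T=\prod_TK[[t_i]]$, and put $\delta_T=\dim\tilde R_T/R_T$. Self-duality gives
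\begin{equation}\label{eq:cond}
\cc:=R\cap Q_T=\{a\in Q_T\mid\Tr(aR_T/\Delta)\subset K[[z]]\}\ \supset\ \prod_Tt_i^{h_i-d_i}K[[t_i]],
\end{equation}
and the last inclusion has colength $\delta_T$. In particular $d_i\le h_i$.

A \emph{tail} is a branch of $\Gamma$ which belongs to a tail valuation, in the sense of Section \ref{app:rees}.

\begin{lemma}\label{lem:tail}
On a tail we have $\ord y>20\ord\Delta$, and $\ord z$ is the multiplicity of the tail.
\end{lemma}

\begin{proof}
Fix auxiliary general coordinates, with polar curve $\Gamma_0$ and corresponding $y_0$ and $\Delta_0$. Then $v(\Delta_0)=h_v$ for all tail valuations $v$. Choose the coordinates defining $\Gamma$ afterwards. Let $\gamma(t)$ be a tail, and let $e$ and $h$ be the orders along $\gamma$ of $J$ and of the ideal of $(n-1)$-minors. Then $e>20h$ and $\ord\Delta_0(\gamma)=h\ge\ord\gamma$. By Newton's lemma there is an arc $\gamma_0$ on $\Gamma_0$ with $\gamma_0\equiv\gamma\bmod t^{e-h}$.

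Let $\vartheta(t)$ be a primitive tangent vector of $\Gamma_0$ along $\gamma_0$. The Hessian at $\gamma_0$ maps it to $(0,\ldots,0,\vartheta(y_0))$. The inequality $d_i\le h_i$, applied to $\Gamma_0$, shows that $\vartheta(y_0)$ has order at least $(e-h)-2h>h$. So the Hessian at $\gamma$ kills $\vartheta$ modulo $t^{h+1}$.

The direction of $\vartheta(0)$ and the tangent line of $\gamma$ belong to a finite set depending only on $\Gamma_0$. Hence both are transversal to $z=0$. In the basis $\partial_{x_1},\ldots,\partial_{x_{n-1}},\vartheta$, the last row and column of the Hessian vanish modulo $t^{h+1}$. The only $(n-1)$-minor which can have order $h$ is therefore $\Delta$.
\end{proof}

From now on $T$ is the set of all tails and $k=|T|$. Put $e_i=\ord_iy$, $m_i=\ord_iz\le h_i$ and $m=\sum_Tm_i$. By Proposition \ref{pro:core},
\begin{equation}\label{eq:mu}
\mu\le\sum_Te_i+C_2n^2(r+1).
\end{equation}

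\begin{lemma}\label{lem:int}
Let $u\in\prod_Tt_i^{4h_i}K[[t_i]]$. There is $g\in\m^4$ such that $g_{x_j}\in\m\cdot(\xi)$ for all $j<n$, and such that $g=u$ and $g_z=du/dz$ in $R$. In particular $j(f+sg)=(\xi,y+sg_z)$ for every constant $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:cond} we can write $u=\Delta^2w_1w_2$ with $w_1,w_2\in\m$ whose classes lie in $\cc$. Then $\nabla_x(\Delta^2w_1w_2)=\Delta b$, where the entries of $b$ lie in $\m\cdot(w_1,w_2)$. Put
$$g=\Delta^2w_1w_2-\xi^T\operatorname{adj}(H)\,b.$$
Then $g\in\m^4$ and $g_{x_j}\in\m\cdot(\xi)$, so $g_z=du/dz$ on the tails. At the other generic points of $\Gamma$ we have $w_1,w_2\in(\xi)$. Hence $g\in(\xi)^2$ and $g_z\in(\xi)$ there.
\end{proof}

\begin{proposition}\label{pro:short}
If $e_i\ge p+4h_i$ for some tail, then there is a germ $f_1$ with the same $3$-jet as $f$ such that $\mu(f_1)=\mu-p$ and $\rmod(f_1)\le r-1$.
\end{proposition}

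\begin{proof}
Write $t=t_i$. On this tail $y\,dz=df$ is exact, so it has a primitive $u$ of order greater than $e_i$. Apply Lemma \ref{lem:int} to $-u/t^p$, extended by zero on the other tails, and put $F_s=f+sg$. Since $d(t^p)=0$, the function $\partial F_s/\partial z$ equals $(1-s/t^p)y$ on our tail, and it equals $y$ on the rest of $\Gamma$. Hence $\mu(F_s)=\mu-p$ for $s\ne0$.

By Proposition \ref{pro:add}, for each $s\in K^*$ there is a component $Z\ni F_s$ of $\{G\mid\mu(G)\ge\mu-p\}$ with $\eps(Z)=\rmod(F_s)$. Some $Z$ occurs for infinitely many $s$, and so it contains the whole line. Let $f_1$ be one of the corresponding $F_s$. Now take $s=\tau^p$ with $\tau\in L$ and $0<|\tau|<1$. The perturbation $F_s$ has type $Z$ at the origin. At the point $t=\tau$ the curve $\Gamma$ is smooth, and the critical scheme is cut out on it by $(t-\tau)^p$. So $F_s$ has type $A_p$ there, and Proposition \ref{pro:add} gives $r\ge\eps(Z)+1$.
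\end{proof}

\subsection{Counting the tails}\label{sec:count}
Call $f$ \emph{short} if $e_i<p+4h_i$ for all tails. In this subsection $f$ is short. Since $e_i>20h_i$, we have $m_i\le h_i<p$, and hence $d_i=m_i-1$. Let $\m_R$ be the maximal ideal of $R$.

\begin{lemma}\label{lem:gain}
Let $k\ge1$ and $\kappa=\dim R_T/\cc$. Then $\kappa\ge1$, and $\kappa\ge m$ if $n=2$. Moreover
\begin{align}
r&\ge j(m+1)-\dim\m_R/\m_R^{j+1}\qquad(j=1,2),\label{eq:A}\\
2r&\ge\kappa+\sum_T(h_i-3m_i+1).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
We first show that $\Gamma$ has a branch which is not a tail. Otherwise Lemma \ref{lem:int}, applied to a primitive of $-y\,dz$, gives a series $F$ with $j(F)=(F_{x_1},\ldots,F_{x_{n-1}})=(\xi)$. Then a vector field $\partial_z-\sum a_j\partial_{x_j}$ kills $F$, and so it preserves $j(F)$. Thus $d/dz$ preserves $R$. Applied to $t_1^{h_1}\in\cc$ it gives an element $a\in\cc$ of order $h_1-m_1$, supported on one tail. But $\Tr(a/\Delta)$ has a pole, contrary to \eqref{eq:cond}.

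It follows that $\cc\subset\m_R$, so $\kappa\ge1$ and $\cc\subset z\tilde R_T$. For $n=2$, $\kappa$ is the intersection number of the tails with the rest of $\Gamma$, and so $\kappa\ge m$.

Let $\Lambda$ be the span of the series $g$ which Lemma \ref{lem:int} attaches to the elements $u\in yz\tilde R_T$. For these $du/dz\in y\tilde R_T$, so $\mu(f+g)\ge\mu$ for all $g\in\Lambda$. If $g\in\m J$, then $u/y\in R\cap Q_T=\cc$. By \eqref{eq:lin},
$$r\ge\dim\Lambda/(\Lambda\cap\m J)\ge\dim z\tilde R_T/\cc.$$
The ideal $\cc$ vanishes on a branch of $\Gamma$, so its image in $\m_R/\m_R^{j+1}$ has codimension at least $j$. Reducing modulo $z^{j+1}\tilde R_T$ gives \eqref{eq:A}. By \eqref{eq:cond} we have
$$\dim z\tilde R_T/\cc=\sum(h_i-d_i)-\delta_T-m,\qquad\kappa=\sum(h_i-d_i)-2\delta_T,$$
and \eqref{eq:B} follows.
\end{proof}

From \eqref{eq:A} and \eqref{eq:B} we get $m\le r+n-1$ and $\sum h_i\le2r+3m$. Together with \eqref{eq:mu} and Example \ref{ex}(a) this shows, also for $k=0$, that
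\begin{equation}\label{eq:final}
\mu\le kp+C_3n^2(r+1),\qquad k\le2r+1,\qquad2k\le r+n(n+3)/2.
\end{equation}
For small $r$ we need a more precise count.

\begin{proposition}\label{pro:count}
Let $f_\nu$ be the initial form of $f$, of degree $\nu$, taken up to linear equivalence.
\begin{itemize}
\item[(i)] If $n=2$, then $k\le r$, unless $f_\nu=x_1^2x_2^2$, or $f_\nu=x_1^2x_2$ and $k=1$.
\item[(ii)] If $n\ge3$, then $k\le r+1$, unless $n=3$ and $f_\nu=x_1x_2x_3$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume $k\ge1$ and put $w=(n-1)(\nu-2)$. We have $h_i\ge wm_i$ and $e_i>(\nu-1)m_i$. So the tangent direction of a tail is a singular point of $\{f_\nu=0\}\subset\mathbb P^{n-1}$. The equality $h_i=wm_i$ holds exactly when this point is an ordinary node (a double root if $n=2$). We then call the tail \emph{nodal}. Blowing up the origin shows that $\Gamma$ has a single branch in the direction of a node, and that this branch is smooth.

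(i) Here \eqref{eq:B} gives $2r\ge\sum(h_i-2m_i+1)$. For $\nu\ge5$ each term is at least $2$. For $\nu=4$ a nodal tail contributes $1$ and any other at least $2$. So $r\ge k$ unless there are two nodal tails, and then $f_\nu=x_1^2x_2^2$. For $\nu=3$ the curve $\Gamma$ has multiplicity $2$ and contains a branch which is not a tail. So $k=m=1$. If the tail is nodal then $f_\nu=x_1^2x_2$, and otherwise $r\ge1$.

(ii) If $w\ge4$, then \eqref{eq:B} gives $r\ge k$. Two cases remain.

Let $n=4$ and $\nu=3$. A cubic surface has at most four ordinary nodes, because no four of them are coplanar and no cubic is singular at five points in general position. A nodal tail contributes $1$ to \eqref{eq:B} and any other at least $2$. Hence $2r\ge2k-3$, that is, $k\le r+1$.

Let $n=\nu=3$, and suppose $k\ge r+2$. Let $s\ge1$ be the dimension of the span of the quadratic parts of $\xi$. By \eqref{eq:A} we have $2m\le r+7-s$, so $r\le3-s$. If $s=1$, then $f_3$ is a cube, and $r\ge4$ by Example \ref{ex}(c). So $s=2$, and $r=1$ by Example \ref{ex}(a). Then $k=m=3$, and \eqref{eq:B} shows that at least two tails are nodal. A plane cubic with two ordinary nodes is a line together with a transversal reduced conic, so all its singular points are nodes. Hence all three tails are nodal, and the cubic is a triangle.
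\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
Assume $p\ge C_4n^2$, with $C_4$ sufficiently large. A germ with initial form $x_1x_2x_3$ (for $n=3$) or $x_1^2x_2^2$ (for $n=2$) is of type $T_{q_1,q_2,q_3}$, with $q_3=2$ in the second case. Indeed, the jacobian ideal of the initial form contains all monomials of higher degree except the pure powers, so these monomials can be removed degree by degree. For such germs Proposition \ref{pro:T} gives
$$\mu-pr=\sum_i\big(q_i-p[q_i/p]\big)-p-1.$$
This is at most $2p-4$, with equality exactly when all $q_i\equiv-1\pmod p$. If $q_3=2$, it is at most $p-1$. Proposition \ref{pro:T} also verifies the last two examples in the table, and $x^2y+y^{p-2}$ is simple by \cite[Thm.~3.2]{GN16}.

It remains to prove that $\mu-pr\le p-1$ if $n=2$, and that $\mu-pr\le p+C_5$ if $n\ge3$ and we are not in the case $n=3$, $f_3=x_1x_2x_3$. Replacing $f$ by the germ $f_1$ of Proposition \ref{pro:short} keeps the $3$-jet and does not decrease $\mu-pr$. So we may assume that $f$ is short.

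By Example \ref{ex}(a) and \eqref{eq:final} there is an absolute constant $r_0\ge1$ such that $k\le2r/3$ whenever $r\ge r_0$. If $C_4\ge6C_3$, then \eqref{eq:final} gives $\mu\le pr$ for these $r$.

Let $r<r_0$. Then $n$ is bounded as well, so $\mu\le kp+C_5$, with $C_5$ independent of $C_4$. Take $C_4>C_5+4$. For $n\ge3$ we are done by Proposition \ref{pro:count}(ii). For $n=2$ we are done if $k\le r$ or $f_\nu=x_1^2x_2^2$. By Proposition \ref{pro:count}(i), the only other case is $f_\nu=x_1^2x_2$ and $r=0$. Then $\mu<p$ by \cite[Thm.~3.2]{GN16}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $p\ge C_4n^2$ use the bounds just proved. Let $5\le p<C_4n^2$. A short germ satisfies $\mu-pr\le(r+1)(p+C_3n^2)$ by \eqref{eq:final}. By Proposition \ref{pro:short} and induction, every $f\in\m^3$ satisfies this inequality. Hence $\mu\le(2C_4+C_3)n^2(r+1)$.

Finally let $p\le3$. The ideal $I=\{g\mid g^p\in J\}$ has $\ell(I)\le r+1$ by Example \ref{ex}(b), and $v(I)\ge e_v/3$ for all $v$. Proposition \ref{pro:mass} gives $\mu=O(n^2(r+1))$.
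\end{proof}

\appendix
\section{}
\subsection{Rees valuations}\label{app:rees}
We collect some standard facts, cf.\ \cite{Re61}. Let $\q=(g_1,\ldots,g_n)$ be $\m$-primary, with $n\ge2$, and let $X$ be its normalized blow-up. The exceptional prime divisors $D_v\subset X$ define the \emph{Rees valuations} $v$ of $\q$. Put $e_v=v(\q)$, and let $d_v$ be the degree of the finite map $(g_1:\cdots:g_n)\colon D_v\to\mathbb P^{n-1}$.

Let $\Gamma$ be defined by $n-1$ general linear combinations of the $g_i$. Its strict transform is a general fibre of $X\to\mathbb P^{n-1}$. So each branch of $\Gamma$ meets exactly one $D_v$, at a general point and with some multiplicity $q$. We say that the branch \emph{belongs} to $v$. Any finitely many nonzero functions $g$ fixed in advance have order $q\,v(g)$ on it. Counted with the multiplicities of the branches in $\Gamma$, the numbers $q$ for a given $v$ add up to $d_v$.

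\begin{lemma}\label{lem:rees}
\begin{itemize}
\item[(i)] $e(\q)=\sum d_ve_v$, and $e(\q+(\varphi))=\sum d_v\min\{e_v,v(\varphi)\}$ for $\varphi\in\m$.
\item[(ii)] If $\q'=(g_1',\ldots,g_n')$ is $\m$-primary and $v(g_i'-g_i)>e_v$ for all $i$, then $v$ is a Rees valuation of $\q'$, with the same $d_v$ and $e_v$.
\item[(iii)] Let $\lambda>0$ be rational and $\mathfrak a$ be $\m$-primary. Then $e(\mathfrak a)\ge\lambda^n\sum d_ve_v$, where the sum is over the $v$ with $v(\mathfrak a)\ge\lambda e_v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A general reduction of $\q+(\varphi)$ is generated by the equations of $\Gamma$ and one general combination of the $g_i$ and $\varphi$. Compute its colength on the branches of $\Gamma$. The first formula is the case $\varphi=0$.

(ii) The residues at $v$ of the ratios $g_i/g_j$ do not change. They generate a subfield of transcendence degree $n-1$, over which the residue field has degree $d_v$.

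(iii) Passing to powers we may assume $\lambda=1$, and enlarging $\mathfrak a$ we may assume $\q\subset\mathfrak a$. On a common normalized blow-up the two ideals define globally generated line bundles $\mathcal L_\q\subset\mathcal L_{\mathfrak a}$. We have $e(\mathfrak a)=\sum_ww(\mathfrak a)(\mathcal L_{\mathfrak a}^{n-1}\cdot D_w)$, a sum of nonnegative terms. If $v(\mathfrak a)=e_v$, the inclusion is nonzero on $D_v$, and so $(\mathcal L_{\mathfrak a}^{n-1}\cdot D_v)\ge(\mathcal L_\q^{n-1}\cdot D_v)=d_v$.
\end{proof}

\subsection{Parabolic points near an arc}

\begin{lemma}\label{lem:point}
There is an absolute constant $c\in(0,1)$ with the following property. Let $p\ge5$, let $E>0$ be rational, and let $\gamma\in(tK[[t]])^n$ satisfy $\ord\gamma<cE$. Suppose that $\nabla f$ and two elementary divisors of the Hessian of $f$ have order at least $E$ along $\gamma$. Let $\tau\in L$ with $0<|\tau|<1$, and put $\delta=|\tau|^E$. Then there are a point $a$ with $|a-\gamma(\tau)|\le\delta^c$ and a polynomial $q$ of norm at most $\delta^c$ such that $f+q$ has parabolic type at $a$.
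\end{lemma}

\begin{proof}
Put $\beta=1/1000$ and $c=\beta/20$. Move $\gamma(\tau)$ to the origin. Use $GL_n(L^\circ)$ to write the quadratic part of $f$ there as $\sum\lambda_ix_i^2$, with $|\lambda_1|\le|\lambda_2|\le\cdots$. The linear terms, $\lambda_1$ and $\lambda_2$ have norm at most $\delta$. If $n\ge3$ and $|\lambda_3|\le\delta^c$, we subtract the linear terms and the first three squares. This gives the type $(3,3,3)$.

Otherwise put $\sigma=\delta^{2c}$. On the ball $|x|\le\sigma$ the equations $f_{x_i}=0$, $i\ge3$, can be solved by contraction. They define a graph $x_i=\phi_i(x_1,x_2)$ with $|\phi_i|<\sigma$. In the coordinates $x_1$, $x_2$ and $u_i=x_i-\phi_i$ we have $f\equiv G(x_1,x_2)$ modulo $(u)^2$. The Hessian of $G$ is the Schur complement of the block $(f_{x_ix_j})_{i,j\ge3}$ along the graph. At the points $\gamma(t)$, $|t|\le|\tau|$, which lie in the ball we have $|u|\le\delta^{1-c}$. Hence the first and second derivatives of $G$ are at most $\delta^{1/2}$ there. The point $\gamma(0)$ lies outside the ball, so $\gamma$ maps some disc around $\tau$ onto a set of diameter exactly $\sigma$. Rescale $(x_1,x_2)$ to coordinates $(w_1,w_2)$ on the unit bidisc. Then $|G|\le1$, and the first and second derivatives of $G$ are at most $\delta^{1/2}$ along an analytic disc of diameter $1$ through $0$.

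If all cubic coefficients of $G$ are at most $\delta^\beta$, we subtract the terms of $G$ of degrees $1$, $2$ and $3$. This gives the type $(4,4)$. By the Cauchy estimates, the $5$-jet of the correction in the coordinates $x$ has norm at most $\delta^\beta\sigma^{-5}\le\delta^c$.

Otherwise some second derivative $G_2$ of $G$ has $|\nabla G_2(0)|>\delta^\beta$. Put $\sigma'=\delta^{2\beta}$. On the bidisc $|w|\le\sigma'$ the zero set of $G_2$ is a graph, say $w_1=\chi(w_2)$. Replace $w_1$ by $w_1-\chi(w_2)$, and shrink the analytic disc until its diameter is $\sigma'$. On it we have $|w_1|\le\delta^{1/2-\beta}$, so $w_2$ takes every value of norm at most $\sigma'$. Hence the first and second derivatives of $G$ are at most $\delta^{1/3}$ on the whole axis $w_1=0$. By the Cauchy estimates, the nonconstant terms $w_1^iw_2^j$ of $G$ with $i\le2$ and $j\le5$ have coefficients at most $\delta^{1/4}$. Subtracting them gives the type $(3,6)$. The $5$-jet of this correction in the coordinates $x$ has norm at most $\delta^{1/4}(\sigma\sigma')^{-5}\le\delta^c$.

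In each case let $a$ be the origin of the final coordinates, which is within $\delta^{1/3}$ of $\gamma(\tau)$, and let $q$ be the $5$-jet of the correction at $a$.
\end{proof}

\end{document}
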